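\documentclass[leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}{Question}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\FB}{\mathcal{F}_{\mathscr{B}}}
\newcommand{\ep}{\varepsilon}

\title{Ornstein's theorem along the square-free integers\\ and filtering at the critical entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
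\begin{document}
\maketitle

\begin{abstract}
We prove that, for every finite probability vector $p$, the Bernoulli shift of entropy $\frac{6}{\pi^2}H(p)$ has a partition with distribution $p$ whose translates by the square-free integers are independent and generate. The same holds, with the appropriate density, along every Erd\H{o}s $\B$-free set and every periodic set. For the associated processes $\Y$, of density $d$, this solves the multiplicative filtering problem at the largest possible entropy: a system of entropy $d\log k$ has a $k$-valued generator $\X$ that can be recovered from $\X\cdot\Y$ if and only if it is Bernoulli. We also prove Sinai's theorem, for uniform partitions and with the exact entropy threshold, along every set of zero topological entropy and every $\B$-free set of positive density. Hence, for every $\B$ with non-trivial Mirsky measure $\nu_\eta$, the measure of maximal entropy is a convolution $\nu_\eta*\kappa$ without entropy drop. The main tool is an isomorphism theorem for joinings with overlapping independence constraints. It shows, for instance, that every Bernoulli shift over a finite alphabet has a $q$-fold self-joining in which any $r$ coordinates are independent and determine the rest.
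\end{abstract}

\tableofcontents

\section{Background and main results}

This paper treats the boundary case of two problems:
\begin{enumerate}[label=(\Alph*)]
\item recovering a stationary signal after some of its symbols have been erased,
\item finding partitions whose translates along a prescribed set of integers are independent.
\end{enumerate}
We first recall (A) and its special case for $\B$-free systems, and explain how it leads to (B). We then state two technical theorems and the answers to our questions. Examples and proofs are in Section~\ref{s2}.

\subsection{Filtering after erasures}

Furstenberg~\cite{Fu} showed that an integrable signal $\X$ can be read off from $\X+\Y$ if the integrable noise $\Y$ is disjoint from it. Ku\l aga-Przymus and Lema\'nczyk~\cite[Question~2]{KL} asked about the product $\X\cdot\Y=(X_nY_n)_{n\in\Z}$, where $\X$ and $\Y$ are independent stationary processes, $\X$ is finitely-valued and $Y_n\in\{0,1\}$. Suppose that $\Y$ is ergodic, has zero entropy and has density $d=\PP(Y_0=1)>0$. Their main formula for the entropy rate then reads
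\begin{equation}\label{KLformula}
\HH(\X\cdot\Y)=\HH(\X\cdot\Y\mid\Y)=d\;\E_{Y_0=1}\,H\bigl(X_0\mid X_n:\ n<0,\ y_n=1\bigr)\big|_{\mathbf y=\Y}.
\end{equation}
So a $k$-valued signal can be recovered only if $\HH(\X)\le d\log k$. We call $d\log k$ the \emph{critical entropy}.

\begin{Question}\label{Q1}
Which ergodic systems of critical entropy have a $k$-valued generator $\X$ that is measurable with respect to $\X\cdot\Y$?
\end{Question}

The closest earlier results are the zero-error coding theorems of Gray, Ornstein and Dobrushin~\cite{GOD} and of Kieffer~\cite{Ki}. They require entropy strictly below the capacity of the channel. At the critical entropy, \eqref{KLformula} forces the surviving symbols to be exactly independent and uniform. They must nevertheless determine the erased ones, although $\X$ has no information about where the erasures fall.

\subsection{Convolutions with the Mirsky measure}

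For $\B\subset\{2,3,\dots\}$, let $\FB$ be the set of integers with no divisor in $\B$, let $\eta$ be its indicator and let $d$ be its upper density. The Mirsky measure $\nu_\eta$ is an ergodic zero entropy measure on the orbit closure of $\eta$, with $\nu_\eta(y_0=1)=d$. We write $\nu_\eta*\kappa$ for the law of $\X\cdot\Y$ when $\X\sim\kappa$ and $\Y\sim\nu_\eta$ are independent. The hereditary closure of the $\B$-free subshift has a unique measure of maximal entropy. It is the convolution of $\nu_\eta$ with fair coin tossing, and its entropy is $d\log2$, see~\cite{KLW,DKKL}.

The set $\B=\{b_1<b_2<\cdots\}$ is \emph{Erd\H{o}s} if it is infinite, pairwise coprime and $\sum1/b_i<\infty$. Then $d=\prod(1-1/b_i)$, and $\nu_\eta$ is the law of the indicator of
\begin{equation}\label{mirsky}
\{n:\ n+g_i\not\equiv0 \bmod b_i\text{ for all }i\},\qquad g_i\in\Z/b_i\Z\text{ independent and uniform},
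\end{equation}
see~\cite{ALR}. The squares of primes give the square-free integers, with $d=6/\pi^2$.

Ku\l aga-Przymus, M.~Lema\'nczyk and Weiss~\cite{KLW} asked whether $h(\nu_\eta*\kappa)=h(\kappa)>0$ is possible. By~\cite{KL}, in the Erd\H{o}s case this can happen only if $\kappa$ is bilaterally deterministic, and that case was left open there. We consider the strongest form of the question.

\begin{Question}\label{Q2}
Can the measure of maximal entropy be written as $\nu_\eta*\kappa$ with $h(\nu_\eta*\kappa)=h(\kappa)$?
\end{Question}

\subsection{Independent partitions along a set}

A partition $\mathcal P$ is \emph{independent along} $A\subset\Z$ if the partitions $T^{-n}\mathcal P$, $n\in A$, are mutually independent. It \emph{generates along} $A$ if they generate the whole $\sigma$-algebra. For $A=\Z$, independent partitions are supplied by Sinai's theorem~\cite{Si} and independent generators by Ornstein's~\cite{Or}. Both questions above lead to the following one.

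\begin{Question}\label{Q3}
Let $A\subset\Z$ have density $d>0$ and let $p$ be a probability vector.
\begin{enumerate}[label=(\Alph*)]
\item Does the Bernoulli shift of entropy $dH(p)$ have a partition with distribution $p$ that is independent and generates along $A$?
\item Does every ergodic system of entropy at least $dH(p)$ have a partition with distribution $p$ that is independent along $A$?
\end{enumerate}
\end{Question}

For $A=m\Z$ it suffices to apply the classical theorems to $T^m$. In general, the partition must be independent along all translates of $A$ at once, and these overlap. Independence along sparse sets chosen to suit the system was obtained by del Junco, Reinhold and Weiss~\cite{JRW}. Here the set is prescribed and no entropy is to spare.

\subsection{Main technical results}

All probability vectors are finite and strictly positive, with at least two entries. We write $B(p)$ for the i.i.d.\ process with marginal $p$. A \emph{complex} on a set $I$ is a family $\I$ of finite subsets of $I$ that contains the singletons and is closed under taking subsets. Spaces of measures carry the weak topology.

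\begin{theo}\label{joinings}
Let $\I$ be a complex on a finite set $I$, and let $p_i$, $i\in I$, be probability vectors. Let $\mathcal J$ be the compact set of joinings of processes $\xi^i\sim B(p_i)$, $i\in I$, under which $(\xi^i)_{i\in F}$ are independent for every $F\in\I$. Suppose that $S\in\I$ maximizes $\sum_{i\in F}H(p_i)$ over $F\in\I$. Then the joinings under which $(\xi^i)_{i\in S}$ determines all the $\xi^i$ form a dense $G_\delta$ subset of $\mathcal J$.
\end{theo}

Take for $\I$ all sets with at most $r$ elements and intersect finitely many residual sets. This gives:

\begin{coro}\label{threshold}
For every $p$ and all $1\le r\le q$, there is a $q$-fold self-joining of $B(p)$ in which any $r$ coordinates are independent and determine all the others.
\end{coro}

Now let $\I$ be a translation invariant complex on $\Z$. Let $K(\I,p)$ be the compact set of laws of stationary processes $\X$ such that $(X_n)_{n\in F}$ is i.i.d.\ with marginal $p$ for every $F\in\I$. It contains $B(p)$. Let $A$ be a random subset of $\Z$ whose finite subsets almost surely belong to $\I$. We do not assume that $A$ is stationary; it may be a fixed set.

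\begin{defi}\label{balanced}
The pair $(\I,A)$ is \emph{balanced} if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item\label{tight} For all $M\ge1$ and $\ep>0$ there are $r\ge1$ and a set $J=\{s_1,\dots,s_q\}\subset\Z$, with gaps larger than $M$, such that $|F\cap J|\le r$ for all $F\in\I$ and
\[
\PP\bigl(|A\cap(n-s_j+J)|=r\bigr)>1-\ep\qquad(|n|\le M,\ 1\le j\le q).
\]
\item\label{period} For all $L\ge1$ and $\ep>0$ there is a positive multiple $Q$ of $L$ with two properties. First, if $F\subset[0,L)$ and $\{n+t_nQ:n\in F\}\in\I$ for some $t_n\in[0,L)$, then $F\in\I$. Second,
\[
\PP(n\in A,\ n+tQ\notin A)<\ep\qquad(|n|,|t|\le L).
\]
\end{enumerate}
\end{defi}

\begin{theo}\label{main}
Let $(\I,A)$ be balanced. For every $\mu$ in a dense $G_\delta$ subset of $K(\I,p)$ and for almost every realization $a$ of $A$, the process $\X\sim\mu$ is measurable with respect to $(X_n)_{n\in a}$.
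\end{theo}

\subsection{Consequences and further results}

\subsubsection{Answers to Question~\ref{Q3}}

Theorem~\ref{main} applies to the following stationary processes $\Y$, see Section~\ref{examples}:
\begin{enumerate}[label=(\alph*)]
\item\label{ya} the indicator of a uniformly random translate of a non-empty periodic set;
\item\label{yb} the coding of an irrational rotation by an arc of irrational length, e.g.\ a Sturmian process;
\item\label{yc} $\Y\sim\nu_\eta$ for an Erd\H{o}s set $\B$.
\end{enumerate}

\begin{theo}[answer to Question~\ref{Q3}(A)]\label{ornstein}
Let $\Y$ be as in \ref{ya}, \ref{yb} or \ref{yc}, with density $d$. For every $p$, the Bernoulli shift of entropy $dH(p)$ has a partition with distribution $p$ that is independent and generates along the support of almost every realization of $\Y$. In case \ref{yc} the partition can be chosen so that it is also independent and generates along $\FB$ itself.
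\end{theo}

For independence alone, and uniform $p$, no arithmetic structure is needed. Call $A\subset\Z$ \emph{deterministic} if the orbit closure of its indicator has zero topological entropy. Let $d^*(A)$ denote the upper Banach density. The next result is proved by a variant of the argument for Theorem~\ref{joinings}.

\begin{theo}[answer to Question~\ref{Q3}(B)]\label{sinai}
Let $A$ be a deterministic set, or let $A=\FB$ for an arbitrary $\B$. Suppose that $d^*(A)>0$ and let $k\ge2$. An ergodic automorphism $T$ has a partition into $k$ sets of equal measure that is independent along $A$ if and only if $h(T)\ge d^*(A)\log k$.
\end{theo}

\subsubsection{Answers to Questions~\ref{Q1} and~\ref{Q2}}

\begin{coro}[answer to Question~\ref{Q1}]\label{filter}
Let $\Y$ be as in \ref{ya}, \ref{yb} or \ref{yc}, with density $d$, and let $\mathcal X\subset\mathbb R$ have $k\ge2$ elements. For an ergodic automorphism $T$ of entropy $d\log k$, the following are equivalent:
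\begin{itemize}
\item $T$ has an $\mathcal X$-valued generator $\X$ which, taken independent of $\Y$, is measurable with respect to $\X\cdot\Y$;
\item $T$ is Bernoulli.
\end{itemize}
\end{coro}

\begin{coro}[positive answer to Question~\ref{Q2}]\label{mme}
For every $\B$ with $d>0$ there is a measure $\kappa$ on $\{0,1\}^\Z$, isomorphic to a Bernoulli shift, such that $\nu_\eta*\kappa$ is the measure of maximal entropy and $h(\nu_\eta*\kappa)=h(\kappa)=d\log2$.
\end{coro}

\begin{rema}
For the uniform distribution on a large finite field, Corollary~\ref{threshold} follows from polynomial interpolation, as in Shamir's secret sharing~\cite{Sh}. In general the coding maps cannot have finite windows. For $(r,q)=(2,3)$, Janvresse and de la Rue~\cite{JR} showed that a finite window forces all cylinder probabilities to be rational.

They also record a problem of Ryzhikov: when do two independent copies $\xi,\xi'$ of a process admit a non-trivial factor $\varphi(\xi,\xi')$ independent of each of them? Applying Corollary~\ref{threshold} to Sinai factors of $\xi$ and $\xi'$ shows that every ergodic process of positive entropy does.
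\end{rema}

\begin{rema}
We do not know whether Theorem~\ref{ornstein} holds for all $\B$-free sets, or for all uniquely ergodic deterministic sets. Our proof needs the exact count in condition~\ref{tight}.
\end{rema}

\subsection{Notation and tools from ergodic theory}

Intervals are intervals of integers and logarithms are natural. Distances between laws on a finite set are in total variation. Besides Sinai's theorem, Rokhlin's lemma and Bernstein's inequality, we use the following results.
\begin{enumerate}[label=(T\arabic*)]
\item\label{BR} If $H(p)=H(\tilde p)$, then the graphs of isomorphisms are dense among the ergodic joinings of $B(p)$ and $B(\tilde p)$. This is the Burton--Rothstein form of Ornstein's theorem~\cite{BR,BKS}.
\item\label{Th} Every factor of the product of a finite entropy Bernoulli shift and an ergodic zero entropy system is again such a product (Thouvenot~\cite{Th}).
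\item\label{FPW} Let $\Y$ be a binary process of zero entropy and let $\X'$ be an independent, finitely-valued i.i.d.\ process that is not identically zero. Then $\Y$ is measurable with respect to $\X'\cdot\Y$ (Furstenberg, Peres and Weiss~\cite{FPW}).
\item\label{Hopf} If $T$ is ergodic and $E,E'$ have equal measure, there is a measurable bijection $E\to E'$, modulo null sets, of the form $x\mapsto T^{n(x)}x$ (Hopf's lemma).
\end{enumerate}
The use of Baire category on spaces of joinings is due to Burton and Rothstein. Quas and Soo~\cite{QS} applied it to joinings with a monotonicity constraint. The random choices in Sections~\ref{sjoin} and~\ref{ssinai} are versions of Wyner's soft covering argument~\cite{Wy}, which we follow by an exact correction.

\section{Examples, comments and proofs}\label{s2}

\subsection{Examples of balanced pairs}\label{examples}

\subsubsection{Periodic sets and arcs}

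Let $A$ be a fixed or random translate of a non-empty set of period $q$. Let $\I$ consist of the finite subsets of the translates of this set. In \ref{tight}, take a widely spaced complete residue system modulo $q$. In \ref{period}, take $Q=qL$. Thus $(\I,A)$ is balanced.

Next, let $\alpha$ be irrational and let $W\subset\mathbb R/\Z$ be a closed arc of irrational length $d$. Put $A=\{n:g+n\alpha\in W\}$ with $g$ uniform. Let $F\in\I$ if $F\alpha$ lies in a translate of $W$.

For \ref{tight}, choose $q,r$ with $0<r-qd<\ep$, and widely spaced $s_j$ with $s_j\alpha$ very close to $j/q$. Every translate of $W$ contains at most $r$ of these points. The mean number is $qd$, so there are exactly $r$ with probability greater than $1-\ep$.

For \ref{period}, take $Q\in L\Z$, $Q>0$, with $Q\alpha$ close to $0$. The second property is clear. For each of the finitely many $F\subset[0,L)$ outside $\I$, the shortest arc containing $F\alpha$ is longer than $d$. This persists under small perturbations, which gives the first property.

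\subsubsection{Erd\H{o}s sets}

Let $\B$ be Erd\H{o}s, and let $\I$ consist of the finite sets that miss a residue class modulo every $b_i$. Put $\sigma_K=\sum_{i>K}1/b_i$. Any given non-zero integer is coprime to all but finitely many $b_i$.

\begin{lema}\label{sieve}
Let $u_1,\dots,u_m$ be integers and let $v_1,\dots,v_m$ be non-zero integers coprime to all $b_i$ with $i>K$. If $m\sigma_K<1$, there are arbitrarily large $x$ such that no $u_l+v_lx$ is divisible by any $b_i$ with $i>K$.
\end{lema}
\begin{proof}
Consider $x\in[1,N]$ and discard the at most $m$ values at which one of the forms vanishes. Only the $b_i=O(N)$ matter. There are $o(N)$ of them, since $\sum1/b_i<\infty$. Each excludes at most $m(N/b_i+1)$ values of $x$, so at most $m\sigma_KN+o(N)$ values are excluded.
\end{proof}

\begin{prop}\label{erdos}
The pair $(\I,A)$ is balanced both for the random set \eqref{mirsky} and for $A=\FB$.
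\end{prop}
\begin{proof}
Assume $\ep<1$. For \ref{tight}, choose $K\ge1$ with $b_{K+1}\ge(M+1)b_1$ and $b_1\sigma_K<\ep/2$. Put $q=b_1\cdots b_K$ and $r=\prod_{i\le K}(b_i-1)$. Choose $K'>K$ so that $(2M+1)q^2\sigma_{K'}<\ep/2$ and all $b_i$ with $i>K'$ are coprime to $q!$. Let $\bar\jmath\in[0,b_1)$ be the residue of $j$ modulo $b_1$. By the Chinese remainder theorem, there are $s_1^0,\dots,s_q^0$ with
\[
s_j^0\equiv j \bmod q,\qquad s_j^0\equiv(M+1)\bar\jmath \bmod b_i\quad(K<i\le K').
\]
Put $s_j=s_j^0+jb_1\cdots b_{K'}x$. By Lemma~\ref{sieve}, we can choose $x$ so that the gaps of $J$ exceed $M$ and no $b_i$ with $i>K'$ divides any $n+s_l-s_j$ with $|n|\le M$ and $l\ne j$.

Every translate of $J$ is a complete residue system modulo $q$. Hence $|F\cap J|\le r$ for $F\in\I$, and exactly $r$ points of $n-s_j+J$ survive sieving by $b_1,\dots,b_K$. We must check that the later moduli remove none of them.

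For the random set, $J$ occupies at most $b_1$ classes modulo each $b_i$ with $K<i\le K'$. So the probability of a removal is at most $b_1\sigma_K+q\sigma_{K'}<\ep$.

For $A=\FB$, suppose that $b_i$ divides $n+s_l-s_j$ for some $i>K$. If $i\le K'$, then $b_i$ divides $n+(M+1)(\bar l-\bar\jmath)$, whose absolute value is less than $b_i$. Thus $n=0$ and $\bar l=\bar\jmath$. If $i>K'$, then $l=j$, and $n=0$ because $|n|<b_i$. In both cases $b_1$ divides $n+s_l-s_j$, so this point had already been removed.

For \ref{period}, choose $K$ so that $(2L+1)^2\sigma_K<\ep$ and all $b_i$ with $i>K$ are coprime to $L!$, hence larger than $L$. Put $Q=Lb_1\cdots b_Kx$. Adding multiples of $Q$ preserves residues modulo $b_1,\dots,b_K$, and a subset of $[0,L)$ misses a class modulo every later $b_i$. This gives the first property. For the random set, the probability in the second property is at most $\sigma_K$. For $A=\FB$, Lemma~\ref{sieve} provides $x$ such that no $b_i$ with $i>K$ divides any $n+tQ$ with $|n|\le L$ and $0<|t|\le L$.
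\end{proof}

\subsection{Joinings with prescribed independence: proof of Theorem~\ref{joinings}}\label{sjoin}

The first lemma splits a small independent factor off a Bernoulli process while hardly changing its symbols. This factor will carry the Rokhlin towers.

\begin{lema}\label{split}
Given $p$, $q\ge1$ and $\delta>0$, there are a vector $p'$ within $\delta$ of $p$ with $0<H(p)-H(p')<\delta$, a vector $u$, and an isomorphism $\Psi\colon B(p')\times B(u)^q\to B(p)$ such that
\[
\PP\bigl(\Psi(\zeta,U)_0\ne\zeta_0\bigr)<\delta .
\]
\end{lema}
\begin{proof}
By strict concavity, there are vectors $p'$ arbitrarily close to $p$ with $H(p')<H(p)$. Choose $u$ with $qH(u)=H(p)-H(p')$. Couple $p'$ and $p$ optimally, independently at each time, and let $U$ be independent of both. This is an ergodic joining, and \ref{BR} applies.
\end{proof}

To \emph{convert} symbols from $p$ to $p'$ means to apply the transition kernel of this optimal coupling to each of them, independently. A symbol with law $p$ is changed with probability less than $\delta$.

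The second lemma is a finite version of the theorem. Let $\I$ be a complex on a finite set $I$, let $P_i$ be probability vectors on alphabets $\mathcal A_i$, and put $\mathcal A=\prod_i\mathcal A_i$ and $h(F)=\sum_{i\in F}H(P_i)$. For $z\in\mathcal A^n$, let $z^F$ be the word formed by the coordinates in $F$. Let $P$ be the product measure $(\bigotimes_iP_i)^{\otimes n}$, and let $P_F$ be the law of $z^F$ under $P$. A law on $\mathcal A^n$ is \emph{admissible} if $z^F\sim P_F$ for all $F\in\I$.

\begin{lema}\label{finite}
Suppose that all entries of the $P_i$ are at most $\beta<1$. Let $\theta\in(0,1)$ and define $c>0$ by $e^{-3c}=1-\theta+\theta\beta$. Let $S\in\I$ be non-empty and satisfy $h(F)\le h(S)+c$ for all $F\in\I$. Let $\rho$ be an admissible law on $\mathcal A$. Then for all large $n$ there are a random word $z\in\mathcal A^n$ with admissible law and a map $\varphi$ with values in $\mathcal A^n$ such that, for an independent uniform $t\in[1,n]$:
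\begin{enumerate}[label=(\arabic*)]
\item the law of $\varphi(z^S)_t$ is within $\theta$ of $\rho$;
\item $\PP\bigl(z_t\ne\varphi(z^S)_t\bigr)\le(|I|+2)\theta$.
\end{enumerate}
\end{lema}
\begin{proof}
\emph{Adding noise.} Given $x\in\mathcal A^n$, resample each symbol $x_t^i$ with $i\notin S$ from $P_i$ with probability $\theta$, independently. Let $R(x,\cdot)$ be the law of the result, and put $\tau(x,z)=\rho^{\otimes n}(x)R(x,z)$. The $z$-marginal of $\tau$ is admissible. Also,
\begin{equation}\label{noise}
R(x,\{z:z^F=w\})\le e^{-3cn}\qquad\text{for all $x$, $w$ and }F\not\subset S .
\end{equation}
Let $G$ be the set of $z$ with $|\log P_{\{i\}}(z^{\{i\}})+nH(P_i)|\le cn/(2|I|)$ for all $i$. By the assumption on $S$,
\begin{equation}\label{typical}
P_S(z^S)\le e^{2cn}P_F(z^F)\qquad(z\in G,\ F\in\I).
\end{equation}
Put $D=\{(x,z):z\in G,\ R(x,G)\ge1/2\}$. By the law of large numbers and Markov's inequality, $\tau(D)\to1$.

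\emph{A random choice.} Let $a(v)=\tau(D\cap\{x^S=v\})$, so that $a(v)\le P_S(v)\le\beta^n$. For each $v$ with $a(v)>0$, choose $\varphi(v)$ independently, according to the $\tau$-law of $x$ given $D\cap\{x^S=v\}$. Define $\varphi$ arbitrarily elsewhere. The random probability measure
\[
\tilde\tau=\tau|_{D^c}+\sum_va(v)\,\delta_{\varphi(v)}\otimes R(\varphi(v),\cdot\mid G)
\]
has mean $\tau$. Let $\sigma$ be its $z$-marginal. Under $\sigma$ the law of $z^S$ is exactly $P_S$.

Fix $F\in\I$ with $F\not\subset S$, and a word $w$. Up to a constant term, $\sigma(z^F=w)$ is the sum of the independent non-negative variables
\[
Z_v=a(v)\,R(\varphi(v),\{z^F=w\}\mid G).
\]
The variable $Z_v$ vanishes unless some $z\in G$ has $z^S=v$ and $z^F=w$. Hence \eqref{noise} and \eqref{typical} give $Z_v\le2e^{-cn}P_F(w)$. Moreover, $\sum_v\E Z_v\le P_F(w)$. By Bernstein's inequality,
\begin{equation}\label{close}
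|\sigma(z^F=w)-P_F(w)|\le P_F(w)/n
\end{equation}
fails with probability at most $2\exp(-e^{cn}/(6n^2))$. There are only exponentially many pairs $(F,w)$. So, with probability tending to $1$, \eqref{close} holds for all $F\in\I$ and all $w$.

For any function $0\le\psi\le1$, the variance of $\int\psi\,d\tilde\tau$ is at most $\sum_va(v)^2\le\beta^n$. Apply this to the frequency of each letter in $x$, and to the frequency of $\{t:x_t\ne z_t\}$. Outside a part of $\tilde\tau$ of mass $\tau(D^c)$ we have $x=\varphi(z^S)$. We can therefore fix $\varphi$ so that \eqref{close} holds and, for $z\sim\sigma$, (1) holds and the probability in (2) is at most $(|I|+1)\theta$.

\emph{The exact correction.} Let $E_F$ be the conditional expectation on $z^F$ under $P$. Since $P$ is a product measure, $E_FE_{F'}=E_{F\cap F'}$. Put
\[
f=\frac{d\sigma}{dP}-1,\qquad g=f-\prod_{F\in\I}(\mathrm{Id}-E_F)f .
\]
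Then $E_Fg=E_Ff$ for all $F\in\I$. Expanding the product writes $g$ as a signed sum of fewer than $2^{|\I|}$ functions $E_Ff$ with $F\in\I$. Thus $\|g\|_\infty\le2^{|\I|}/n$ by \eqref{close}. For large $n$,
\[
\sigma'=(1-\theta)\sigma+\bigl(\theta-(1-\theta)g\bigr)P
\]
is an admissible probability measure, and $\sigma'\ge(1-\theta)\sigma$. Take $z\sim\sigma'$. The law of $z^S$ is unchanged, and the probability in (2) grows by at most $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{joinings}]
Let $\mathcal U_\ep\subset\mathcal J$ consist of the joinings under which some function of finitely many symbols of $\xi^S=(\xi^i)_{i\in S}$ equals $\xi_0=(\xi^i_0)_{i\in I}$ with probability greater than $1-\ep$. These sets are open, and their intersection is the set in the theorem. It remains to prove that they are dense.

Fix $\lambda\in\mathcal J$ and a window $[0,k)$. Take $m$ much larger than $k$, a small $\theta>0$, and $\beta<1$ larger than all entries of the $p_i$. Let $c$ be as in Lemma~\ref{finite}. Pick $i_0\in S$ and apply Lemma~\ref{split} to $p_{i_0}$ with $q=1$. Take $\delta$ so small that $m\delta<\min(c,\theta)$ and the entries of $p'$ are at most $\beta$. Put $p'_{i_0}=p'$ and $p'_i=p_i$ for $i\ne i_0$.

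Take an $m$-block of $\lambda$ and convert its coordinate $i_0$ to $p'$. Regard the result as one letter, with law $\rho$. This law is admissible for $P_i=(p'_i)^{\otimes m}$, and $h(F)\le h(S)+c$ for $F\in\I$. Lemma~\ref{finite} gives $n$, $z$ and $\varphi$. We read $z$ as a word of length $nm$.

Let $U\sim B(u)$. A Rokhlin tower in $U$ of height $nm$ marks disjoint intervals of length $nm$ in $\Z$, of total density greater than $1-\theta$. Given $U$, place independent copies of $z$ on the marked intervals. At all other times place independent symbols with laws $p_i'$. Call the result $\zeta$. For each $F\in\I$, conditionally on $U$, the $\zeta^i$ with $i\in F$ are independent processes with laws $B(p'_i)$. Therefore
\[
\xi^{i_0}=\Psi(\zeta^{i_0},U),\qquad \xi^i=\zeta^i\quad(i\ne i_0)
\]
defines a joining $\lambda'\in\mathcal J$.

With probability at least $1-\theta-k/m$, the window lies in one $m$-block of a marked interval. The index of that block is uniform and independent of the position of the window in it. By (1) and (2), the laws of the window under $\lambda'$ and $\lambda$ are within $k/m+O(|I|\theta)$ of each other. Finally, $\xi^S$ determines $U$ and $\zeta^S$. Through $\varphi$ it determines $\xi_0$ up to an error of probability $O(|I|\theta)$. Approximating this rule by one with a finite window, we get $\lambda'\in\mathcal U_\ep$ when $\theta$ is small.
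\end{proof}

\subsection{Proof of the main technical result (Theorem~\ref{main})}

Throughout, $A$ is independent of all the processes we construct. Let $\mathcal U_{k,\ep}$ be the set of $\mu\in K(\I,p)$ for which there are $\ell$ and a function of $A\cap[-\ell,\ell]$ and $(X_n)_{n\in A\cap[-\ell,\ell]}$ that equals $X_{[-k,k]}$ with probability greater than $1-\ep$. These sets are open. By Fubini's theorem, every measure in their intersection has the required property. So it is enough to prove the following.

\begin{prop}\label{density}
For all $\mu\in K(\I,p)$, $k\ge1$ and $\ep\in(0,1)$, there is a measure in $\mathcal U_{k,10\ep}$ whose marginal on $[-k,k]$ is within $7\ep$ of that of $\mu$.
\end{prop}

We first build a stationary field $\xi(n,t)$ on $\Z^2$ whose rows resemble $\mu$. Its column $\xi_n=\xi(n,\cdot)$ is called \emph{visible} if $n\in A$. The field is made of tiles, which are tied together by joinings from Theorem~\ref{joinings}. Since the visible columns must be independent and i.i.d., the tiles cannot be located by redundant markers. We store their positions in small factors of the columns, using Corollary~\ref{threshold}. At the end we wrap the field onto $\Z$ by $(n,t)\mapsto n+tQ$.

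\subsubsection{Parameters}

Declare the integers to be \emph{cuts} independently, with probability $1/N$. Choose $N\ge2$ and then $M$ so that the following event has probability greater than $1-\ep$:
\begin{equation}\label{cuts}
\text{there are consecutive cuts $n\le-k$ and $n+w>k$ with $w\le M$.}
\end{equation}
Apply \ref{tight} with $M$ and $\ep/M$ to get $J=\{s_1,\dots,s_q\}$ and $r$. Put
\[
E=[-M,M]+J-J .
\]
Apply \ref{tight} again, with $\max E$ and $\ep/|E|$, and translate the resulting set so that it contains $0$. We get $J'=\{s'_1,\dots,s'_{q'}\}$ and $r'\le q'$ such that $|F\cap J'|\le r'$ for all $F\in\I$ and
\begin{equation}\label{readable}
\PP\bigl(|A\cap(a+J')|=r'\text{ for all }a\in E\bigr)>1-\ep .
\end{equation}
Apply Lemma~\ref{split} with $q'$ and $\delta=\ep/(2k+1)$ to get $p'$, $u$ and $\Psi$. Converting $\mu$ to $p'$ gives $\mu'\in K(\I,p')$, which is within $\ep$ of $\mu$ on $[-k,k]$.

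For $1\le w\le M$, let $I_w=J+[0,w)$. The intervals $s_j+[0,w)$ are disjoint, and every $F\in\I$ meets $I_w$ in at most $rw$ points. Consider joinings of copies of $B(p')$ indexed by $I_w$, subject to the complex $\{F\in\I:F\subset I_w\}$. One such joining is obtained by placing an independent sample of $\mu'_{[0,w)}$ on $s_j+[0,w)$, for each $j$ and each time. By Theorem~\ref{joinings}, there is another one, $\lambda_w$, such that:
\begin{itemize}
\item the time-zero law on each $s_j+[0,w)$ is within $\ep$ of $\mu'_{[0,w)}$;
\item every $S\in\I$ with $S\subset I_w$ and $|S|=rw$ determines all coordinates.
\end{itemize}
Choose $R$ so that, for all these $w$ and $S$, the $S$-coordinates at times $[-R,R]$ determine the whole time-zero vector with probability greater than $1-\ep$. Finally, fix integers $m>2R/\ep$ and $m'>4(2M+1)/\ep$.

\subsubsection{Labels, tiles and groups}

By Corollary~\ref{threshold}, there is a $q'$-fold self-joining of $B(u)$ in which any $r'$ coordinates are independent and determine the others. Let $\Lambda_n=(\Lambda_n^1,\dots,\Lambda_n^{q'})$, $n\in\Z$, be independent samples of it. We call them \emph{labels}, and write $\tau$ for the shift in the time $t$. Each label is isomorphic to $B(u)^{r'}$, so any finite family of labels is ergodic and aperiodic under $\tau$.

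In the space of one label, choose a set $D$ such that $D,\tau D,\dots,\tau^{mm'-1}D$ are disjoint and have total measure $1/N$. Split $D$ into parts $D_1,\dots,D_q$ of equal measure. We use the following terms.
\begin{itemize}
\item The interval $[t,t+m)$ is a \emph{slot} of column $n$, with \emph{role} $j$, if $\tau^t\Lambda_n\in\bigcup_{0\le i<m'}\tau^{im}D_j$. The slots of a column are disjoint.
\item The site $(n,t)$ is a \emph{cut} if $t$ lies in a slot of column $n$. In each row, the cuts are independent and have probability $1/N$.
\item A \emph{tile} is a rectangle $[n,n+w)\times\Sigma$, where $1\le w\le M$, $\Sigma$ is a slot of column $n$, and for each $t\in\Sigma$ the first cut to the right of $(n,t)$ is $(n+w,t)$. It inherits the role $j$ of $\Sigma$, and its \emph{anchor} is $n-s_j$.
\end{itemize}
Distinct tiles are disjoint. Let $\mathcal E$ be the event that $[-k,k]\times\{0\}$ lies in a tile and row $0$ is not among the first $R$ or last $R$ rows of that tile. We claim that
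\begin{equation}\label{intile}
\PP(\mathcal E)>1-3\ep .
\end{equation}
Indeed, the probability that exactly one of $(n,t)$ and $(n,t+1)$ is a cut is at most $2/(mm')$. So, except with probability $4(2M+1)/m'<\ep$, the cuts in $[-M,M]$ are the same in all rows $t\in[-m,m]$. If also \eqref{cuts} holds in row $0$, the segment lies in a tile. By stationarity in $t$, the origin lies in one of the $2R$ extreme rows of a tile with probability at most $2R/m<\ep$. This proves \eqref{intile}.

Fix an anchor $a$ and a width $w$. The starting times of the tiles with this anchor, this width and role $j$ form a factor of the labels $(\Lambda_n)_{n\in a+J+[0,w]}$. Their intensity does not depend on $j$, since the labels are i.i.d.\ and the $D_j$ have equal measure. By \ref{Hopf}, we can divide all tiles with anchor $a$ and width $w$ into \emph{groups} containing one tile of each role. The rule commutes with $\tau$ and uses only the labels in $a+J+[0,w]$. We choose it for $a=0$ and translate it to the other anchors. The tiles of a group may lie at different heights. Together they occupy the columns $a+I_w$.

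\subsubsection{The field}

Given the labels, take an independent sample of $\lambda_w$ on the times $[0,m)$ for each group of width $w$. Write its coordinates $s_j+[0,w)$ on the tile of role $j$. Fill all sites outside the tiles with independent $p'$-symbols. Call this field $\zeta$, and put
\[
U_n=\bigl(\Lambda^j_{n-s'_j}\bigr)_{1\le j\le q'},\qquad \xi_n=\Psi(\zeta_n,U_n).
\]
The field $\xi$ is stationary under $\Z^2$.

\begin{lema}\label{field}
The field $\xi$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For every $F\in\I$, the columns $\xi_n$, $n\in F$, are independent copies of $B(p)$.
\item The law of $\xi$ on $[-k,k]\times\{0\}$ is within $6\ep$ of $\mu_{[-k,k]}$.
\item The set $A$ and the visible columns determine $\xi$ on $[-k,k]\times\{0\}$ with probability greater than $1-7\ep$.
\end{enumerate}
\end{lema}
\begin{proof}
(1) The family $(U_n)_{n\in F}$ consists of the processes $\Lambda_a^j$ with $a+s_j'\in F$, each taken once. For each $a$ there are at most $r'$ of them, so they are all independent copies of $B(u)$. For each group, $(F-a)\cap I_w\in\I$. Hence, given all the labels, $\zeta$ is i.i.d.\ with marginal $p'$ on $F\times\Z$. The pairs $(\zeta_n,U_n)$, $n\in F$, are therefore independent with law $B(p')\times B(u)^{q'}$, which proves (1).

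(2) In particular, by the choice of $\delta$, the fields $\xi$ and $\zeta$ agree on the segment with probability greater than $1-\ep$. Given labels for which $\mathcal E$ holds, the law of $\zeta$ on the segment is within $\ep$ of $\mu'_{[-k,k]}$, and so within $2\ep$ of $\mu_{[-k,k]}$. Now use \eqref{intile}.

(3) Inverting $\Psi$, we obtain $\zeta_n$ and $U_n$ for all $n\in A$. On the event in \eqref{readable}, we know $r'$ coordinates of each $\Lambda_a$ with $a\in E$, and so we know these labels entirely.

Suppose that $\mathcal E$ also holds. Let the tile of the origin have columns $[n,n+w)$ and role $j$. Then $[n,n+w]\subset[-M,M]$, so the known labels identify this tile. They also identify its group, because
\[
n-s_j+J+[0,w]\subset E .
\]
The columns of the group form the disjoint union of the sets $n'-s_j+J$ with $n'\in[n,n+w)$. The labels are independent of $A$. So, by the choice of $J$, exactly $rw$ of these columns are visible, except with probability at most $w\ep/M\le\ep$. In that case, by the choice of $R$, they determine row $0$ of the tile, except with probability less than $\ep$.

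The failures of \eqref{readable} and of $\mathcal E$, these two errors, and the disagreement of $\xi$ with $\zeta$ have total probability less than $7\ep$.
\end{proof}

\subsubsection{Wrapping the field onto the integers}

By martingale convergence, there is $\ell\ge k$ such that the rule in Lemma~\ref{field}(3) can be replaced by one that errs with probability less than $8\ep$ and uses only $A\cap[-\ell,\ell]$ and the symbols $\xi(n,t)$ with $n\in A$ and $|n|,|t|\le\ell$. Take $L>4\ell/\ep$, and apply \ref{period} with $L$ and $\ep/(2\ell+1)^2$ to get $Q$.

The translates of
\[
\Delta=\{n+tQ:\ 0\le n,t<L\}
\]
by the elements of $\{0,L,\dots,Q-L\}+LQ\Z$ partition $\Z$. Shift this partition by a uniformly random element of $[0,LQ)$. On each cell $b+\Delta$ put $X_{b+n+tQ}=\xi(n,t)$, using an independent copy of $\xi$ for each cell. This defines a stationary process $\X$.

Let $F\in\I$. By the first property in \ref{period}, the set of columns that $F$ uses in any one cell belongs to $\I$. By Lemma~\ref{field}(1), $(X_n)_{n\in F}$ is i.i.d.\ with marginal $p$, even given the shift. So the law of $\X$ lies in $K(\I,p)$.

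With probability greater than $1-\ep$, the origin has coordinates in $[\ell,L-\ell)^2$ within its cell. Given this,
\[
(X_{n+tQ})_{|n|,|t|\le\ell}\quad\text{has the same law as}\quad(\xi(n,t))_{|n|,|t|\le\ell}.
\]
Hence the law of $X_{[-k,k]}$ is within $7\ep$ of $\mu_{[-k,k]}$. By the second property in \ref{period}, all the sites $n+tQ$ used by the rule belong to $A$ with probability greater than $1-\ep$. Thus $X_{[-k,k]}$ is recovered with probability greater than $1-10\ep$. This proves Proposition~\ref{density} and Theorem~\ref{main}.\qed

\subsection{Bernoulli systems: proofs of Theorem~\ref{ornstein} and Corollary~\ref{filter}}

\begin{lema}\label{structure}
Let $\Y$ be a binary ergodic process of zero entropy and density $d>0$. Let $\X$ be a stationary process such that, for almost every $\mathbf y$, the variables $(X_n)_{y_n=1}$ are i.i.d.\ with marginal $p$ and determine $\X$. Then $\X$ is isomorphic to the Bernoulli shift of entropy $dH(p)$.
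\end{lema}
\begin{proof}
Take $\X$ and $\Y$ independent. Put $V_n=X_n$ if $Y_n=1$, and $V_n=*$ otherwise. Then $\mathbf V$ generates $(\X,\Y)$. It has the same law as the process built in the same way from $B(p)$ and $\Y$. Hence $\HH(\X)=\HH(\mathbf V)=dH(p)$, and $\X$ is realized as a factor of $B(p)\times\Y$ that is independent of $\Y$. The Pinsker factor of this product is $\Y$, so $\X$ has no non-trivial factor of zero entropy. By \ref{Th}, it is Bernoulli.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ornstein}]
By Section~\ref{examples}, the support of $\Y$ forms a balanced pair with a suitable complex $\I$. Take $\mu$ in the residual set given by Theorem~\ref{main}. In case \ref{yc}, Proposition~\ref{erdos} gives a second residual subset of the same space $K(\I,p)$, for $A=\FB$, and we take $\mu$ in both. By Lemma~\ref{structure}, the shift with the measure $\mu$ is isomorphic to the Bernoulli shift of entropy $dH(p)$. Its time-zero partition is the required one.
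\end{proof}

\begin{proof}[Proof of Corollary~\ref{filter}]
Let $T$ be Bernoulli, and take the generator $\X$ from Theorem~\ref{ornstein} with $p$ uniform on $\mathcal X$. The pair $(\X\cdot\Y,\Y)$ has the same law as for an i.i.d.\ signal. By \ref{FPW}, the product determines $\Y$. It therefore determines $(X_n)_{Y_n=1}$, and hence $\X$.

Conversely, let a generator $\X$ be measurable with respect to $\X\cdot\Y$. Then $\HH(\X\cdot\Y)\ge d\log k$. By \eqref{KLformula}, for almost every $\mathbf y$ with $y_0=1$, the variable $X_0$ is uniform and independent of the earlier surviving symbols. By stationarity, $(X_n)_{y_n=1}$ is i.i.d.\ and uniform for almost every $\mathbf y$. Lemma~\ref{structure} shows that $T$ is Bernoulli.
\end{proof}

\subsection{Deterministic and \texorpdfstring{$\B$}{B}-free sets: proofs of Theorem~\ref{sinai} and Corollary~\ref{mme}}\label{ssinai}

\begin{proof}[Proof of Theorem~\ref{sinai}]
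Write $d=d^*(A)$. For every $N$, some interval of length $N$ contains at least $dN$ points of $A$. So the entropy condition is necessary.

For sufficiency, choose deterministic sets $A_1\supset A_2\supset\dots\supset A$ with $d^*(A_i)\to d$. If $A$ is deterministic, take $A_i=A$. If $A=\FB$, let $A_i$ be the periodic set obtained by sieving with $\B\cap[1,i]$. By the Davenport--Erd\H{o}s theorem~\cite{DE}, the densities of these sets tend to the upper density of $\FB$, which therefore equals $d^*(\FB)$.

By Sinai's theorem we may assume that $T=B(p)$ with $H(p)=d\log k$. Let $\mathcal J_i$ be the set of stationary laws of pairs $(\xi,\X)$ such that $\xi\sim B(p)$, $X_n\in\Z/k\Z$, and $(X_n)_{n\in A_i}$ is i.i.d.\ and uniform. These sets are non-empty and increase with $i$. Let $\mathcal J$ be the closure of their union. It is compact, and under each of its elements $(X_n)_{n\in A}$ is i.i.d.\ and uniform. We need an element of $\mathcal J$ under which $\X$ is a function of $\xi$. By Baire's theorem, as before, it suffices to approximate any $\lambda\in\mathcal J_i$ by elements of $\mathcal J$ under which $\xi$ determines $X_0$ up to an arbitrarily small error.

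\emph{Parameters.} Fix a large $m$ and a small $\theta>0$. Increase $i$ so that $d^*(A_i)\log(k-\theta)<H(p)$. Apply Lemma~\ref{split} with $q=1$ and with $\delta<\theta/m$ so small that, for some $\gamma>0$,
\[
d^*(A_i)\log(k-\theta)<H(p')-3\gamma .
\]
Take an $m$-block of $\lambda$ and convert its first coordinate to $p'$. Call the resulting law $\rho$. Let $N=nm$ and $(v,x)\sim\rho^{\otimes n}$. A \emph{trace} is a set of the form $(A_i-a)\cap[0,N)$. There are $e^{o(N)}$ traces, each of size at most $(d^*(A_i)+o(1))N$, and $x$ is uniform on each of them.

\emph{A kernel.} Let $|\chi|$ be the size of the support of a character $\chi$ of $(\Z/k\Z)^N$. Resample each symbol of a fixed word $x$ uniformly, with probability $\theta$. The result has density $\sum_\chi(1-\theta)^{|\chi|}\chi(z-x)$ with respect to the uniform law. Let $\Xi$ be the set of non-trivial characters supported in some trace, and define the real function
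\[
\Gamma(x,z)=\sum_{\chi\in\Xi}(1-\theta)^{|\chi|}\chi(z-x).
\]
For each $z$ we have $\E\,\Gamma(x,z)=0$. For a trace $F$,
\[
\sum_{\operatorname{supp}\chi\subset F}(1-\theta)^{|\chi|}=\bigl(1+(k-1)(1-\theta)\bigr)^{|F|}\le(k-\theta)^{|F|}.
\]
Assign each $\chi\in\Xi$ to one trace containing its support, and split $\Gamma=\sum_F\Gamma_F$ accordingly. Then $|\Gamma_F|\le(k-\theta)^{|F|}$. The characters supported in $F$ are orthonormal under the law of $x$, so also $\E|\Gamma_F(x,z)|^2\le(k-\theta)^{|F|}$. By the triangle inequality over the traces, for large $N$,
\begin{equation}\label{kernel}
\|\Gamma\|_\infty\le e^{N(H(p')-2\gamma)},\qquad \max_z\E\,\Gamma(x,z)^2\le e^{N(H(p')-2\gamma)} .
\end{equation}

\emph{A random choice.} Let $\pi(v)$ be the probability of the word $v$. Call $v$ \emph{typical} if $\pi(v)\le e^{-N(H(p')-\gamma)}$. The typical words have total probability tending to $1$. For each typical $v$, choose $\varphi(v)$ independently, according to the law of $x$ given $v$. Put $\tilde x=\varphi(v)$ if $v$ is typical, and $\tilde x=x$ otherwise. For fixed $\varphi$, the mean of $\Gamma(\tilde x,z)$ is
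\[
g(z)=\sum_{v\text{ typical}}\pi(v)\Bigl(\Gamma(\varphi(v),z)-\E\bigl(\Gamma(x,z)\mid v\bigr)\Bigr).
\]
As functions of $\varphi$, the summands are independent and centred. By \eqref{kernel}, they are bounded by $2e^{-\gamma N}$ and their variances add up to at most $e^{-\gamma N}$. By Bernstein's inequality, $\|g\|_\infty>\theta$ has probability at most $2k^N\exp(-\theta^2e^{\gamma N}/4)$, which tends to $0$.

The probability that a uniformly chosen $m$-block of $(v,\tilde x)$ takes a given value is also a function of $\varphi$. Its mean is the $\rho$-probability of that value, and its variance is at most $\sum_v\pi(v)^2\to0$. So for large $N$ we can fix $\varphi$ such that $\|g\|_\infty\le\theta$, the law of this block is within $\theta$ of $\rho$, and $v$ is typical with probability greater than $1-\theta$.

\emph{The exact correction.} With probability $1-\theta$, let $z$ be obtained from $\tilde x$ by the resampling above. With probability $\theta$, let $z$ be an independent word with density $1-(1-\theta)g/\theta$. This density is non-negative and has mean $1$. In the first case, the part of the density of $z$ spanned by $\Xi$ is $g$. In the mixture this part cancels, so $z$ is exactly uniform on every trace. The expected proportion of places where $z\ne\tilde x$ is at most $2\theta$.

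Now take a Rokhlin tower of height $N$ in $U\sim B(u)$, of measure greater than $1-\theta$. Place independent copies of $(v,z)$ on the marked intervals. Elsewhere place independent symbols, with law $p'$ in the first coordinate and the uniform law in the second. Call the result $(\zeta,\X)$, and put $\xi=\Psi(\zeta,U)$. Given $U$, the process $\zeta$ has law $B(p')$, and $\X$ is i.i.d.\ and uniform along $A_i$. Hence the law of $(\xi,\X)$ belongs to $\mathcal J_i$.

On a window of length $l$, this law is within $l/m+O(l\theta)$ of $\lambda$, as in the proof of Theorem~\ref{joinings}. Finally, $\xi$ determines $(\zeta,U)$, and through $\varphi$ it determines $X_0$ with error probability at most $4\theta$. This is the required approximation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mme}]
We saw above that $d^*(\FB)=d$. Apply Theorem~\ref{sinai} with $k=2$ to the Bernoulli shift of entropy $d\log2$, and let $\kappa$ be the law of the resulting process. By stationarity, this process is i.i.d.\ and uniform along the support of every point in the orbit closure of $\eta$. So $\nu_\eta*\kappa$ equals the convolution of $\nu_\eta$ with fair coin tossing, and
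\[
d\log2=h(\nu_\eta*\kappa)\le h(\kappa)\le d\log2 .
\]
As a factor of a Bernoulli shift, $\kappa$ is Bernoulli.
\end{proof}

\end{document}
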